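# A short proof of partial-data uniqueness for time-dependent heat potentials on CTA manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng, Duan and Jing proved that a time-dependent potential in a heat equation on a conformally transversally anisotropic (CTA) manifold is determined by partial lateral data together with initial and terminal states. They assume that attenuated ray transforms on the transversal manifold are injective. We give a short proof that uses one energy inequality, an explicit approximate solution, and polar coordinates in a small ball. The proof also shows that the injectivity assumption, the initial and terminal data, the continuity of the potentials, and their agreement on the boundary are all unnecessary.

## 1. Results

Let $(N,g_0)$ be a smooth Riemannian manifold without boundary, not necessarily complete, of dimension $n-1\ge1$. Let $M\subset\mathbb R\times N$ be a compact $n$-dimensional submanifold with smooth boundary. Write its points as $x=(x_1,x')$, and give it the metric
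$$g=c\,(dx_1^2\oplus g_0),\qquad 0<c\in C^\infty(M).$$
Fix $0<T<\infty$, and put $Q=(0,T)\times M^{\rm int}$ and $\Sigma=(0,T)\times\partial M$. Let $\nu$ be the outward normal. Fix open sets $U_0,V_0\subset\partial M$ with
$$\{\partial_\nu x_1\ge0\}\subset U_0,\qquad \{\partial_\nu x_1\le0\}\subset V_0,$$
and put $U=(0,T)\times U_0$ and $V=(0,T)\times V_0$. Consider the problem
$$(c^{-1}\partial_t-\Delta_g+q)u=0\ \text{ in }Q,\qquad u|_\Sigma=f,\qquad u(0)=u_0. \tag{1}$$

### The known theorem

Zheng, Duan and Jing [12] study the map
$$\Lambda_q:(u_0,f)\longmapsto\big(u(T),\ \partial_\nu u|_V\big).$$
Here $u_0\in H^{-1}(M)$, the datum $f\in H^{-1/2,-1/4}(\Sigma)$ is supported in $\overline U$, and (1) is solved by transposition.

**Theorem A** ([12], main theorem). *Let $n\ge3$, and let $N$ be the interior of a compact Riemannian manifold $M_0$ with boundary. Assume that for all real $\alpha$ near $0$ the transform*
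$$I_\alpha F(\gamma)=\int_0^L e^{\alpha r}F(\gamma(r))\,dr,$$
*taken over the non-tangential unit-speed geodesics $\gamma:[0,L]\to M_0$ joining boundary points, is injective on $C(M_0)$. If $q_1,q_2\in C(\overline Q;\mathbb C)$ agree on $\Sigma$ and $\Lambda_{q_1}=\Lambda_{q_2}$, then $q_1=q_2$.*

The proof in [12] is the only one I know of at this generality. The closest related results are the following.

- In Euclidean domains, Choulli and Kian [2] proved uniqueness and stability from partial lateral data alone.
- Mishra, Purohit and Vashisth [8] (simple $M_0$) and Liu and Purohit [7] (under a ray-transform hypothesis) also recover a convection term. They use Dirichlet data on the whole boundary, as well as initial and terminal states.
- Zheng, Duan and Jing [13] proved stability under a stronger ray-transform hypothesis.
- Zheng [11] replaces $U_0,V_0$ by the two faces themselves when $M_0$ is simple and $\{\partial_\nu x_1=0\}$ has measure zero.

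All of these rely on boundary Carleman estimates. Those that allow non-simple $M_0$ also use Gaussian beams.

### What is new

We use only the lateral map
$$\Lambda^0_qf=\partial_\nu u|_V,\qquad f\in C_c^\infty(U),$$
where $u$ solves (1) with $u_0=0$.

**Theorem 1.** *Suppose that $N$ has no compact component. If $q_1,q_2\in L^\infty(Q;\mathbb C)$ and $\Lambda^0_{q_1}=\Lambda^0_{q_2}$, then $q_1=q_2$ almost everywhere.*

Theorem 1 contains Theorem A, as we check in Section 5. It imposes no condition on $g_0$, so trapped geodesics and conjugate points are allowed.

The idea is to use geodesics of $\mathbb R\times N$ that are almost parallel to the $x_1$-axis. Such a geodesic moves only a short distance in $N$ while it crosses $M$, so the global geometry of $N$ plays no role. Each main ingredient of [12] is replaced by something elementary.

| In [12] | Here |
|---|---|
| Boundary Carleman estimates with a convexified weight | An energy inequality with no lateral boundary terms |
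| Gaussian beams, their gluing, and their concentration at self-intersections | An explicit real phase and amplitude in polar coordinates |
| Hahn–Banach solvability and traces in negative Sobolev spaces | The ordinary Dirichlet problem with explicit smooth data |
| Assumed injectivity of attenuated ray transforms | A polynomial that vanishes on an interval is zero |

**Sources of the ideas.** Real exponential solutions of the heat equation appear with linear phases in [2], and with distance functions as phases in [3, 4]. Tilting the phase slightly to exploit the openness of the boundary sets goes back to Bukhgeim and Uhlmann [1]. Exponential multipliers and boundary layers are classical tools in singular perturbation theory (for the latter, see [10]), and a reflected phase is used for elliptic partial data in [5]. Salo [9] inverts the X-ray transform on product manifolds by restricting it to flat planes. Our last step is a local, limited-angle version of this, using the classical moment argument for the Radon transform.

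## 2. Conventions

From now on, gradients, lengths, distances and normals refer to the product metric $G=dx_1^2\oplus g_0$. This changes $\partial_\nu$ only by a known positive factor. Put
$$m=c^{n/2-1},\qquad d\mu=m\,dV_G,\qquad \operatorname{div}Y=m^{-1}\operatorname{div}_G(mY),\qquad \Delta=\operatorname{div}\nabla .$$
The coordinate formula for the Laplace–Beltrami operator gives $c\Delta_g=\Delta$. After multiplying (1) by $c$ and renaming $cq$ as $q$, the equation becomes
$$P_qu:=(\partial_t-\Delta+q)u=0.$$
Integrals over $Q$ are taken with respect to $d\mu\,dt$, and $\|\cdot\|$ is the corresponding $L^2$ norm. The divergence theorem holds for $\operatorname{div}$ and $d\mu$, with boundary measure $m\,dS_G$.

The only PDE result we quote is the standard solvability of the Dirichlet problem (see [6, Chapter 4]; a bounded potential is included by Picard iteration in Duhamel's formula):

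> For $q\in L^\infty(Q;\mathbb C)$ and $f\in C_c^\infty(\Sigma)$, there is a unique $u$ in $H^{2,1}:=L^2(0,T;H^2(M))\cap H^1(0,T;L^2(M))$ with $P_qu=0$, $u|_\Sigma=f$ and $u(0)=0$.

For a smooth real function $\varphi(x)$ and $\tau\ge1$, define
$$X_\varphi w=2\nabla\varphi\cdot\nabla w+(\Delta\varphi)w,\qquad L_\varphi w=e^{-\tau^2t-\tau\varphi}P_q\big(e^{\tau^2t+\tau\varphi}w\big).$$
The product rule gives
$$L_\varphi=P_q-\tau X_\varphi+\tau^2\big(1-|\nabla\varphi|^2\big). \tag{2}$$

## 3. Exponential solutions

In the following lemma the eikonal equation $|\nabla\psi|=1$ is required only on the support of the amplitude. Elsewhere the inequality $|\nabla\psi|\le1$ suffices, because it gives the last term in (2) a favourable sign.

**Lemma 2.** *Let $q\in L^\infty(Q;\mathbb C)$, and let $\Gamma\subset\partial M$ be open. Let $\psi\in C^\infty(M;\mathbb R)$ satisfy*
$$|\nabla\psi|\le1\ \text{ on }M,\qquad \partial_\nu\psi<0\ \text{ on }\partial M\setminus\Gamma.$$
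*Let $a\in C^\infty([0,T]\times M)$ vanish near $t=0$ and $t=T$, and suppose that*
$$|\nabla\psi|=1\ \text{ on }\operatorname{supp}a,\qquad X_\psi a=0.$$
*Then for all large $\tau$ there is $u\in H^{2,1}$ with $P_qu=0$, $u(0)=0$, $u|_\Sigma\in C_c^\infty((0,T)\times\Gamma)$ and*
$$\big\|e^{-\tau^2t-\tau\psi}u-a\big\|\le C\tau^{-1/2}.$$

Here and below, constants $C$ are independent of $\tau$.

**Proof.** *Step 1: an energy inequality.* Let $w\in H^{2,1}$ vanish on $\Sigma$ and at $t=0$. Integration by parts gives
$$
\begin{aligned}
\operatorname{Re}\int_Q e^\psi\bar w\,\partial_tw&=\tfrac12\int_M e^\psi|w(T)|^2\,d\mu,\\
-\operatorname{Re}\int_Q e^\psi\bar w\,\Delta w&=\int_Q e^\psi|\nabla w|^2-\tfrac12\int_Q(\Delta e^\psi)|w|^2,\\
-\operatorname{Re}\int_Q e^\psi\bar w\,X_\psi w&=-\int_Q e^\psi\operatorname{div}\big(|w|^2\nabla\psi\big)=\int_Q e^\psi|\nabla\psi|^2|w|^2 .
\end{aligned}
$$
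Combining these according to (2), and using $|\nabla\psi|\le1$ and $\tau^2\ge\tau$, we get
$$
\operatorname{Re}\int_Q e^\psi\bar w\,L_\psi w\ \ge\int_Q e^\psi\Big(\tau|\nabla\psi|^2+\tau^2(1-|\nabla\psi|^2)-C\Big)|w|^2\ \ge(\tau-C)\int_Q e^\psi|w|^2 .
$$
For large $\tau$, the Cauchy–Schwarz inequality therefore yields
$$\|w\|\le C\tau^{-1}\|L_\psi w\|. \tag{3}$$

*Step 2: a reflected wave.* Let $\delta(x)=\operatorname{dist}(x,\partial M)$. In a collar of $\partial M$ this function is smooth with $|\nabla\delta|=1$, and $\nabla\delta=-\nu$ on $\partial M$. Hence $\kappa:=\nabla\psi\cdot\nabla\delta$ is positive on the compact set $\partial M\setminus\Gamma$.

Choose $\chi\in C^\infty(M)$, supported in the collar and equal to $1$ near $\partial M\setminus\Gamma$, such that $\kappa\ge\kappa_0>0$ on $\operatorname{supp}\chi$. In the collar put
$$\varphi=\psi-2\kappa\delta,\qquad b=e^{\tau(\varphi-\psi)}\chi a=e^{-2\tau\kappa\delta}\chi a,$$
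and extend $b$ by zero.

The vector $\nabla\psi-2\kappa\nabla\delta$ is a reflection of $\nabla\psi$, so it has the same length. It differs from $\nabla\varphi$ by $2\delta\nabla\kappa$. Hence $1-|\nabla\varphi|^2=O(\delta)$ on $\operatorname{supp}(\chi a)$. Since $L_\psi b=e^{-2\tau\kappa\delta}L_\varphi(\chi a)$, formula (2) gives
$$|b|\le Ce^{-2\kappa_0\tau\delta},\qquad |L_\psi b|\le C\tau(1+\tau\delta)e^{-2\kappa_0\tau\delta}.$$
Squaring and integrating in the normal variable $\delta$, we obtain
$$\|b\|\le C\tau^{-1/2},\qquad \|L_\psi b\|\le C\tau^{1/2}. \tag{4}$$

*Step 3: the exact solution.* Let $u\in H^{2,1}$ solve $P_qu=0$ with $u(0)=0$ and
$$u|_\Sigma=e^{\tau^2t+\tau\psi}(1-\chi)a\big|_\Sigma\in C_c^\infty((0,T)\times\Gamma).$$
Since $b=\chi a$ on $\Sigma$, the function $w=e^{-\tau^2t-\tau\psi}u-a+b$ vanishes on $\Sigma$. It also vanishes at $t=0$. By (2) and the hypotheses on $a$, we have $L_\psi a=P_qa$, which does not depend on $\tau$. Thus
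$$\|L_\psi w\|=\|L_\psi b-P_qa\|\le C\tau^{1/2},$$
and (3) gives $\|w\|\le C\tau^{-1/2}$. Together with the bound on $\|b\|$ in (4), this proves the lemma. ∎

## 4. Proof of Theorem 1

Put $p=q_2-q_1$, extended by zero to $(0,T)\times\mathbb R\times N$.

### Step 1. The integral identity

Let $u,v\in H^{2,1}$ satisfy
$$
\begin{aligned}
(\partial_t-\Delta+q_1)u&=0,& u(0)&=0,& u|_\Sigma&\in C_c^\infty(U),\\
(-\partial_t-\Delta+q_2)v&=0,& v(T)&=0,& v|_\Sigma&\in C_c^\infty(V).
\end{aligned}\tag{5}
$$
Let $u_2$ solve $P_{q_2}u_2=0$ with the same initial and Dirichlet data as $u$, and put $w=u-u_2$. Then $P_{q_2}w=pu$, $w(0)=0$ and $w|_\Sigma=0$. Moreover $\partial_\nu w=0$ on $V$, because $\Lambda^0_{q_1}=\Lambda^0_{q_2}$. Integration by parts gives
$$\int_Qp\,u\,v=\int_Q(P_{q_2}w)\,v=-\int_\Sigma(\partial_\nu w)\,v\;m\,dS_G\,dt=0. \tag{6}$$

### Step 2. Slightly tilted rays

Fix $y\in N$ and a normal ball $B$ of radius $\varepsilon$ about $y$. This means that $\exp_y$ maps the open $\varepsilon$-ball of $T_yN$ diffeomorphically onto $B$. Let $(r,\omega)\in(0,\varepsilon)\times S^{n-2}$ be polar coordinates on $B\setminus\{y\}$. By the Gauss lemma, on the part of $M$ lying over $B\setminus\{y\}$ we have
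$$G=dx_1^2+dr^2+g_r,\qquad d\mu=J\,dx_1\,dr\,d\omega,$$
where $g_r$ is a metric on $S^{n-2}$ and $J(x_1,r,\omega)$ is smooth and positive. (If $n=2$, then $d\omega$ is counting measure.)

Put $D=(0,T)\times(0,\varepsilon)\times S^{n-2}$ and fix $h\in C_c^\infty(D)$, extended by zero to all real $r$. We claim that, for all real $s$ near $0$,
$$\int_{\mathbb R}\int_Dp(t,x_1,r,\omega)\,h(t,r-sx_1,\omega)\,dt\,dr\,d\omega\,dx_1=0. \tag{7}$$

Choose $\tilde h\in C_c^\infty(D)$ equal to $1$ on $\operatorname{supp}h$. Then choose $\beta\in C_c^\infty((0,\varepsilon))$ with $0\le\beta\le1$, equal to $1$ on an open interval $I$ that contains the $r$-projection of $\operatorname{supp}\tilde h$. The function $\rho=\int_0^r\beta$ is constant near $y$ and constant outside a compact subset of $B$. It therefore extends by a constant to a smooth function on $N$ with $|\nabla\rho|\le1$. Define
$$
\psi=\frac{x_1+s\rho(x')}{\sqrt{1+s^2}},\qquad
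a=J^{-1/2}h(t,r-sx_1,\omega),\qquad
\tilde a=J^{-1/2}\tilde h(t,r-sx_1,\omega).
$$
Since $x_1$ is bounded on $M$, for small $|s|$ both amplitudes are supported where $r\in I$. They thus extend by zero to smooth functions on $[0,T]\times M$, vanishing near $t=0$ and $t=T$. For small $|s|$, the remaining hypotheses of Lemma 2 also hold.

* **Eikonal condition.** We have $|\nabla\psi|^2=(1+s^2|\nabla\rho|^2)/(1+s^2)\le1$, with equality where $r\in I$.

* **Transport equation.** Where $r\in I$, the gradient of $\psi$ is the constant-coefficient field $Y=(\partial_{x_1}+s\partial_r)/\sqrt{1+s^2}$, so $\Delta\psi=J^{-1}YJ$. Since $Y(r-sx_1)=0$, we get
$$X_\psi a=2Ya+(J^{-1}YJ)a=2J^{-1/2}Y(J^{1/2}a)=0.$$
In the same way, $X_{-\psi}\tilde a=-X_\psi\tilde a=0$.

* **Boundary signs.** The function $\partial_\nu x_1$ is negative on the compact set $\partial M\setminus U_0$ and positive on the compact set $\partial M\setminus V_0$. The same holds for $\partial_\nu\psi$, because $\psi\to x_1$ in $C^1(M)$ as $s\to0$.

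Fix such an $s$. Lemma 2, applied to $(q_1,U_0,\psi,a)$, gives a solution $u$. Applied to $(q_2(T-t,x),V_0,-\psi,\tilde a(T-t,x))$, it gives a solution $z$, and we put $v(t)=e^{-\tau^2T}z(T-t)$. Then $u$ and $v$ satisfy (5), and
$$u=e^{\tau^2t+\tau\psi}\big(a+O_{L^2}(\tau^{-1/2})\big),\qquad v=e^{-\tau^2t-\tau\psi}\big(\tilde a+O_{L^2}(\tau^{-1/2})\big).$$
Letting $\tau\to\infty$ in (6) gives $\int_Qp\,a\tilde a=0$. This is (7), because $h\tilde h=h$ and the factor $J^{-1}$ cancels the density of $\mu$.

### Step 3. Moments

Define the bounded functions
$$p_k(t,x')=\int_{\mathbb R}x_1^k\,p(t,x_1,x')\,dx_1,\qquad k=0,1,2,\dots$$
Differentiate (7) $k$ times at $s=0$. This is legitimate because $p$ is bounded and has bounded support in $x_1$. We obtain
$$\int_Dp_k\,\partial_r^kh\;dt\,dr\,d\omega=0\qquad\text{for all }h\in C_c^\infty(D).$$
Take $h=\theta(t,\omega)\eta(r)$ with arbitrary test functions $\theta$ and $\eta$. It follows that the function
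$$r\longmapsto\iint p_k(t,r,\omega)\,\theta(t,\omega)\,dt\,d\omega \tag{8}$$
has zero $k$-th distributional derivative on $(0,\varepsilon)$. It therefore agrees almost everywhere with a polynomial.

Let $Z$ be the open set of points of $N$ that have a neighbourhood $O$ with $p=0$ almost everywhere on $(0,T)\times\mathbb R\times O$. Suppose that the centre $y$ of $B$ lies in $Z$. Then each polynomial (8) vanishes for small $r$, and hence identically. As $\theta$ is arbitrary, every $p_k$ vanishes almost everywhere on $(0,T)\times B$.

For almost every $(t,x')\in(0,T)\times B$, the compactly supported function $p(t,\cdot,x')$ is thus orthogonal to all polynomials. By the Weierstrass approximation theorem it vanishes almost everywhere. We have proved:
$$\text{if }y\in Z,\text{ then every normal ball about }y\text{ lies in }Z. \tag{9}$$

### Step 4. Connectedness

Suppose that $y_j\in Z$ and $y_j\to y_*\in N$. All points near $y_*$ have normal balls of one common radius, so (9) gives $y_*\in Z$. Thus $Z$ is closed as well as open.

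The set $Z$ contains every point outside the projection of $M$ to $N$. This projection is compact and no component of $N$ is compact, so $Z$ meets every component. Hence $Z=N$, and $p=0$ almost everywhere. ∎

## 5. Proof of Theorem A

Every component of $M_0$ has nonempty boundary. Otherwise, the indicator function of a component without boundary would be a nonzero continuous function annihilated by every $I_\alpha$. Hence $N=M_0^{\rm int}$ has no compact component. This is the only use of the injectivity assumption.

Take $u_0=0$ and $f\in C_c^\infty(U)$. By Green's formula, the $H^{2,1}$ solution of (1) is the transposition solution, and its generalized Neumann trace is the usual one. Thus $\Lambda^0_qf$ is the second component of $\Lambda_q(0,f)$, and $\Lambda_{q_1}=\Lambda_{q_2}$ implies $\Lambda^0_{q_1}=\Lambda^0_{q_2}$. Theorem 1 gives $q_1=q_2$ almost everywhere, and hence everywhere by continuity. ∎

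**Remark.** The hypothesis on $N$ in Theorem 1 cannot be dropped. Let $N$ be compact, and take
$$M=[0,1]\times N,\qquad c=1,\qquad U_0=\{1\}\times N,\qquad V_0=\{0\}\times N.$$
Choose a smooth $q_1(x_1)$ such that $q_2(x_1):=q_1(1-x_1)$ is a different function. Let $S_j(x_1,\zeta)$ solve $-S''+(q_j+\zeta)S=0$ with $S(0)=0$ and $S'(0)=1$.

Extend $f$ by zero for $t>T$, take the Laplace transform in $t$ with variable $\sigma$, and expand in eigenfunctions of $-\Delta_{g_0}$ with eigenvalues $\lambda$. Then $\Lambda^0_{q_j}$ becomes multiplication by $-1/S_j(1,\sigma+\lambda)$. The functions $S_1(x_1,\zeta)$ and $S_2(1-x_1,\zeta)$ solve the same equation, so their Wronskian is constant. Evaluating it at $x_1=0$ and $x_1=1$ gives $S_1(1,\zeta)=S_2(1,\zeta)$. Hence $\Lambda^0_{q_1}=\Lambda^0_{q_2}$, although $q_1\ne q_2$.
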